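\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trig}{trig}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\starsum}{\sideset{}{^*}\sum}

\begin{document}
\title[Unbalanced Derivatives of Bessel Series]
{Unbalanced Derivatives and Regions of Convergence for Double Series of Bessel Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndt, Fassina, Kim, and Zaharescu showed that two-parameter analogues of Ramanujan's Bessel series identities may be differentiated termwise, provided that both parameters receive the same number of derivatives. We determine all the orders of differentiation that are permissible; infinitely many of them are unbalanced. From their convergence theorem for the underlying series in two complex variables $s,w$, we remove the hypothesis $\Rp(s+w)>5/6$ (or $25/26$), and we find the exact region of convergence in mean square. Outside this region the series diverges, apart from trivial cases. Inside it the convergence is locally uniform, except possibly when $(\Rp s,\Rp w)$ lies in one triangle. In one of four parity classes there is no exception. In the other three, removing the exception is equivalent to a case of the exponent pair conjecture that implies the conjectured bounds in the circle and divisor problems.
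\end{abstract}
\maketitle

\section{Introduction and main results}
A page published with Ramanujan's lost notebook \cite[p.~335]{lnb} contains two identities in which a finite trigonometric sum is expanded in a double series of Bessel functions. One belongs to the \emph{Gauss circle problem} and the other to the \emph{Dirichlet divisor problem}. Neither series converges absolutely, and convergence is the main obstacle in their proofs.

Let $J_\nu$, $Y_\nu$, and $K_\nu$ be the usual Bessel functions \cite{watson}. As is customary in this subject, put
$$I_1(z):=-Y_1(z)-\frac2\pi K_1(z).$$
Let $r_2(n)$ count the representations of $n$ as a sum of two squares, and let $d(n)$ count its divisors. The two problems concern the error terms
$$P(X):=\sum_{0\le n\le X}r_2(n)-\pi X,\qquad \Delta(X):=\sum_{n\le X}d(n)-X(\log X+2\gamma-1),$$
where $\gamma$ is Euler's constant. It is conjectured that, for every $\epsilon>0$,
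\begin{equation}\label{conj}
P(X)=O(X^{1/4+\epsilon}),\qquad \Delta(X)=O(X^{1/4+\epsilon}).
\end{equation}
See \cite{monthly} for the history and \cite{cgzz} for recent progress.

Ramanujan's first identity states that, for $x>0$ and $0<\theta<1$,
\begin{multline*}
\sideset{}{'}\sum_{kl\le x}\sin(2\pi k\theta)=\pi x\Big(\frac12-\theta\Big)-\frac{\cot(\pi\theta)}4\\
+\frac{\sqrt x}2\sum_{m=1}^\infty\sum_{n=0}^\infty\bigg\{\frac{J_1(4\pi\sqrt{m(n+\theta)x})}{\sqrt{m(n+\theta)}}-\frac{J_1(4\pi\sqrt{m(n+1-\theta)x})}{\sqrt{m(n+1-\theta)}}\bigg\}.
\end{multline*}
Here $k,l\ge1$, and a prime means that terms on the boundary of the range are halved. Berndt and Zaharescu \cite{bz} proved this with the order of summation reversed, and Berndt, Kim, and Zaharescu \cite{bkz} proved it as written. The companion identity, which involves $I_1$, was studied in \cite{bkzII} and proved as written by Berndt, Li, and Zaharescu \cite{blz}.

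Analogues in which $m$ is also shifted, by a second parameter $\sigma$, appear in \cite{bkzIII}. Berndt, Fassina, Kim, and Zaharescu \cite[Theorems 2.1 and 2.4]{bfkz} showed that these analogues admit \emph{balanced} termwise derivatives $\partial_\sigma^k\partial_\theta^k$. To this end they introduced the series $G^{\alpha,\beta}$, recalled in \eqref{G} below. Their Theorem 2.2, the strongest convergence theorem for it that we know of, assumes that
\begin{equation}\label{old1}
4\Rp s+2\alpha-2\beta>1,\qquad 4\Rp w+2\beta-2\alpha>1,
\end{equation}
and also that
\begin{equation}\label{old2}
\Rp(s+w)>\tfrac{25}{26}\quad(x\in\Z),\qquad \Rp(s+w)>\tfrac56\quad(x\notin\Z).
\end{equation}

We show that \eqref{old2} can be deleted, and that \eqref{old1} can be relaxed in three of the four parity classes of $(\alpha,\beta)$. We also prove necessary conditions. Together these results determine exactly which termwise derivatives are valid (Theorem \ref{T1}) and exactly where $G^{\alpha,\beta}$ converges in mean square (Theorem \ref{T2}). They determine the region of uniform convergence outside one triangle. We do not settle the whole of that triangle, but we show that uniform convergence there is equivalent to an estimate for exponential sums that implies \eqref{conj} (Theorems \ref{T3} and \ref{T4}). A link of a similar kind, between the circle problem and the convergence of spherical Fourier sums, was found by Kuratsubo and Nakai \cite{kn}.

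\section{Identities and Regions of Convergence}
Let $(\J,\eta)$ be either $(J_1,-1)$ or $(I_1,1)$. Let $x>0$, $s,w\in\mathbb C$, and $0<\sigma,\theta<1$, and let $\alpha,\beta$ be non-negative integers. Put
$$F(u,v):=u^{-s}v^{-w}\J(4\pi\sqrt{xuv})$$
and
\begin{multline*}
g_{m,n}:=\frac{\partial^{\alpha+\beta}}{\partial\sigma^\alpha\partial\theta^\beta}\Big\{F(m+\sigma,n+\theta)+F(m+1-\sigma,n+\theta)\\
+\eta F(m+\sigma,n+1-\theta)+\eta F(m+1-\sigma,n+1-\theta)\Big\}.
\end{multline*}
The series of \cite{bfkz} is the iterated sum
\begin{equation}\label{G}
G^{\alpha,\beta}(x,\sigma,\theta,s,w):=\sum_{m=0}^\infty\sum_{n=0}^\infty g_{m,n}.
\end{equation}
Its behavior depends on the parities $p,q\in\{0,1\}$ defined by
$$(-1)^p=(-1)^\alpha,\qquad (-1)^q=\eta(-1)^\beta.$$
If $p=1$ and $\sigma=\frac12$, or if $q=1$ and $\theta=\frac12$, then every $g_{m,n}$ vanishes. All other points $(\sigma,\theta)$ are called \emph{non-degenerate}.

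Define
$$W(\sigma,\theta):=\begin{cases}
\displaystyle\sideset{}{'}\sum_{kl\le x}\cos(2\pi l\sigma)\sin(2\pi k\theta)+\tfrac14\cot(\pi\theta),&\J=J_1,\\[3ex]
\displaystyle\sideset{}{'}\sum_{kl\le x}\cos(2\pi l\sigma)\cos(2\pi k\theta)-\tfrac14,&\J=I_1.
\end{cases}$$
Fix a smooth non-increasing function $\chi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

\begin{theorem}\label{T1}
Let $s=w=\frac12$. If $-p\le\alpha-\beta\le q$, then
\begin{equation}\label{id}
\frac{\partial^{\alpha+\beta}}{\partial\sigma^\alpha\partial\theta^\beta}W(\sigma,\theta)=\frac{\sqrt x}4\sum_{m=0}^\infty\sum_{n=0}^\infty g_{m,n}.
\end{equation}
For all other $(\alpha,\beta)$, the series diverges at every non-degenerate point. Nevertheless, \eqref{id} holds for every $(\alpha,\beta)$ if the series is read as
\begin{equation}\label{smooth}
\lim_{M\to\infty}\sum_{m=0}^\infty\chi(m/M)\lim_{N\to\infty}\sum_{n=0}^\infty\chi(n/N)g_{m,n}.
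\end{equation}
\end{theorem}

Thus, besides $\alpha=\beta$, ordinary convergence allows precisely those pairs with $|\alpha-\beta|=1$ for which $\alpha$ is odd (when $\J=J_1$) or $\min(\alpha,\beta)$ is odd (when $\J=I_1$). The identity for products of two sines in \cite[Theorem 2.5]{bfkz} is also covered, since by \cite[Section 5]{bfkz} it is a termwise derivative of the identity for $I_1$.

For general $s$ and $w$, set
$$\kappa:=2\Rp s+\alpha-\beta+p-\tfrac12,\quad \mu:=2\Rp w+\beta-\alpha+q-\tfrac12,\quad\lambda:=\Rp(s+w)+\tfrac12,$$
so that
\begin{equation}\label{rel}
\kappa+\mu=2\lambda-2+p+q.
\end{equation}
Let
$$\D:=\{(s,w)\in\mathbb C^2:\ \kappa>0,\ \mu>0,\ \lambda>\tfrac12\}.$$
We say that \eqref{G} converges \emph{locally uniformly} if each inner series and the outer series converge uniformly on compact subsets of $(0,1)^2$. For fixed $\sigma$, we say that it converges \emph{in mean square} if the inner series converge for each $\theta$ and the outer series converges in $L^2(\Theta,d\theta)$ for every compact $\Theta\subset(0,1)$.

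\begin{theorem}\label{T2}
Let $x>0$ be arbitrary.
\begin{enumerate}
\item[(i)] If $(s,w)\notin\D$, then \eqref{G} diverges at every non-degenerate point.
\item[(ii)] Fix $\sigma$, with $\sigma\ne\frac12$ if $p=1$. Then \eqref{G} converges in mean square if and only if $(s,w)\in\D$.
\item[(iii)] If $(s,w)\in\D$ and $\kappa+\lambda>1$, then \eqref{G} converges locally uniformly.
\end{enumerate}
\end{theorem}

The conditions \eqref{old1} say that $\kappa>p$ and $\mu>q$. By \eqref{rel} they force $\lambda>1$, so they alone ensure locally uniform convergence. If $p=q=0$, they describe $\D$, and hence they are necessary as well. If $p+q\ge1$, only the points of $\D$ lying over the triangle $\kappa>0$, $\lambda>\frac12$, $\kappa+\lambda\le1$ remain to be discussed.

Write $e(z)=e^{2\pi iz}$. A \emph{weight} is a smooth function $\psi$ supported in $[\frac12,2]$. In estimates that hold for all weights, the implied constant may depend on bounds for $\psi$ and its derivatives, but not otherwise on $\psi$. For $1\le N\le y$, put
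\begin{equation}\label{Z}
Z(\theta):=\sum_{n\in\Z}\psi\Big(\frac{n+\theta}N\Big)e\big(2\sqrt{y(n+\theta)}\big),\qquad Q:=\sqrt{y/N}.
\end{equation}

\begin{definition}
A pair $(\kappa_0,\lambda_0)$ with $\kappa_0\ge0$ is \emph{admissible} if, for every compact $\Theta\subset(0,1)$, we have $Z(\theta)\ll Q^{\kappa_0}N^{\lambda_0}$ for $\theta\in\Theta$, $1\le N\le y$, and all weights $\psi$.
\end{definition}

By partial summation, every exponent pair \cite[Chapter 3]{gk} is admissible. Examples are $(\frac16,\frac23)$ and Bourgain's pair $(\frac{13}{84}+\epsilon,\frac{55}{84}+\epsilon)$ \cite{bourgain}. Both lie inside the triangle.

\begin{theorem}\label{T3}
Let $(s,w)\in\D$. If there is an admissible pair with $\kappa_0<\kappa$ and $\lambda_0<\lambda$, then \eqref{G} converges locally uniformly. Conversely, if \eqref{G} converges locally uniformly, then $(\kappa,\lambda)$ is admissible.
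\end{theorem}

\begin{theorem}\label{T4}
Fix $x,\J,\alpha,\beta$, with $p+q\ge1$. Then \eqref{G} converges locally uniformly for all $(s,w)\in\D$ if and only if $(\epsilon,\frac12+\epsilon)$ is admissible for every $\epsilon>0$. If this is so, then both conjectures in \eqref{conj} are true.
\end{theorem}

\section{Convergence of the double series}\label{sec3}
As in \cite{bkz,blz,bfkz}, we divide the inner sum according to the size of $n$ relative to $m$. Smooth cutoffs let us shrink the middle range to $n\asymp m$, where the sum can be evaluated asymptotically.

In Sections \ref{sec3} and \ref{sec4}, $\sigma$ and $\theta$ lie in compact subsets of $(0,1)$, and the variables $u,v$ are bounded below by a positive constant. Implied constants may depend on these data and on $x,s,w,\alpha,\beta$. An estimate containing $A$ holds for every fixed $A>0$. We use the abbreviation
$$\starsum_v g(v):=\sum_{n=0}^\infty\{g(n+\theta)+(-1)^qg(n+1-\theta)\}.$$
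Let $f:=\partial_u^\alpha\partial_v^\beta F$. Then $g_{m,n}$ is the $n$th term of
$$\starsum_v\{f(m+\sigma,v)+(-1)^pf(m+1-\sigma,v)\}.$$
Put $s_1:=s+\frac{\alpha-\beta}2+\frac14$ and $w_1:=w+\frac{\beta-\alpha}2+\frac14$, so that
\begin{equation}\label{s1}
\Rp s_1=\frac{\kappa+1-p}2,\qquad\Rp w_1=\frac{\mu+1-q}2,\qquad\Rp(s_1+w_1)=\lambda.
\end{equation}

\begin{lemma}\label{L1}
We have
$$f(u,v)=\sum_\pm a_\pm(u,v)e(\pm2\sqrt{xuv}),\qquad a_\pm(u,v)=u^{-s_1}v^{-w_1}h_\pm(uv).$$
Here $h_\pm(z)$ is smooth for $z>0$ and has, as $z\to\infty$, a termwise differentiable asymptotic expansion in non-negative powers of $z^{-1/2}$. The constant terms $C_\pm$ satisfy
\begin{equation}\label{C}
C_-=(-1)^{p+q}\,i\,C_+\ne0.
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha=\beta=0$, use Hankel's expansions \cite[Chapter VII]{watson}, absorbing the exponentially small function $K_1$ into $h_+$. The leading terms of $J_1(z)$ and $I_1(z)$ are $\sqrt{2/(\pi z)}$ times $\cos(z-\frac{3\pi}4)$ and $\cos(z-\frac\pi4)$, respectively. Hence $C_-/C_+=\eta i$ in this case.

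An application of $\partial_u$ replaces $(s_1,w_1)$ by $(s_1+\frac12,w_1-\frac12)$, and $h_\pm(z)$ by
$$\pm2\pi i\sqrt x\,h_\pm(z)+z^{-1/2}\{zh_\pm'(z)-s_1h_\pm(z)\}.$$
The effect of $\partial_v$ is symmetric. Each derivative therefore changes the sign of $C_-/C_+$, and $\eta(-1)^{\alpha+\beta}=(-1)^{p+q}$.
\end{proof}

We need two standard consequences of Poisson's formula.

\begin{lemma}\label{L2}
Let $0<\rho\ll1$ and $\rho L\gg1$. Let $g$ be smooth and supported in an interval of length $O(L)$, with $g^{(j)}\ll HL^{-j}$ for $j\ge0$. Suppose that on this interval $\phi$ is real and smooth, $\dist(\phi',\Z)\gg\rho$, and $\phi^{(j)}\ll\rho L^{1-j}$ for $j\ge2$. Then
$$\sum_{n\in\Z}g(n)e(\phi(n))\ll HL(\rho L)^{-A}.$$
\end{lemma}

\begin{proof}
The sum equals $\sum_k\int g(z)e(\phi(z)-kz)\,dz$. By repeated integration by parts, the $k$th integral is $\ll HL(L\min|\phi'-k|)^{-A}$. Since $\phi'$ stays between two consecutive integers, we may take $A\ge2$ and sum over $k$.
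\end{proof}

\begin{lemma}\label{L3}
Fix $\omega\in C_c^\infty(0,\infty)$. As $u\to\infty$, uniformly in $\theta$, there is an asymptotic expansion
\begin{multline*}
\sum_{n\in\Z}\omega\Big(\frac{n+\theta}u\Big)e\big(\pm2\sqrt{xu(n+\theta)}\big)\\
\sim\sum_k\sqrt{\frac{2xu}{k^3}}\;e\Big(\pm\Big(\frac{xu}k+k\theta-\frac18\Big)\Big)\Big\{\omega\Big(\frac x{k^2}\Big)+\sum_{j\ge1}\omega^\pm_{k,j}u^{-j}\Big\}.
\end{multline*}
The $\omega_{k,j}^\pm$ are constants, and $k$ runs over the finitely many positive integers for which $x/k^2$ is in the support of $\omega$.
\end{lemma}

\begin{proof}
The left side equals $\sum_{k\in\Z}e(\pm k\theta)\,u\int\omega(r)e(\pm u(2\sqrt{xr}-kr))\,dr$. The terms with no stationary point in the support contribute $O(u^{-A})$ in all. For the others, $2\sqrt{xr}-kr$ is stationary at $r=x/k^2$, with value $x/k$ and second derivative $-k^3/(2x)$. Apply the method of stationary phase \cite[Theorem 7.7.5]{hormander}.
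\end{proof}

Let $R:=32\max(x,1/x)$, and write $1=\chi_1+\chi_2+\chi_3$, where
$$\chi_1(r):=\chi(2Rr),\qquad\chi_2(r):=\chi(r/R)-\chi(2Rr),\qquad\chi_3(r):=1-\chi(r/R).$$
We split the inner sum into three parts by replacing $f(u,v)$ with $\chi_j(v/u)f(u,v)$. The first two parts are finite sums, denoted by $G_m^{(1)}$ and $G_m^{(2)}$. For dyadic decompositions we use the weight $\psi_0(r):=\chi(r)-\chi(2r)$, for which $\sum_{j\in\Z}\psi_0(v/2^j)=1$.

\subsection{The range in which $n/m$ is large}

\begin{lemma}\label{L4}
For all $s,w$, the limit $G_m:=\lim_{N\to\infty}\sum_n\chi(n/N)g_{m,n}$ exists locally uniformly, and
\begin{equation}\label{split}
G_m=G_m^{(1)}+G_m^{(2)}+O(m^{-A})\qquad(m\ge1).
\end{equation}
If $\mu>0$, then $\sum_ng_{m,n}$ converges locally uniformly to $G_m$. If $\mu\le0$, it diverges at every non-degenerate point.
\end{lemma}

\begin{proof}
Let $v=n+\theta$ or $v=n+1-\theta$, and let $V$ be a power of $2$. We have $\sqrt{xu/v}\le\frac14$ when $v\ge Ru$. Hence Lemma \ref{L2}, with $L=V$ and $\rho=\sqrt{u/V}$, gives
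$$\sum_n\chi(n/N)\psi_0(v/V)\chi_3(v/u)f(u,v)\ll(uV)^{-A},$$
uniformly for $N\ge1$. The sum is empty unless $V\gg u$, and it is independent of $N$ once $N\ge2V$. Summing over $V$ proves the first assertion.

For $u$ in a compact subset of $(0,\infty)$, Lemma \ref{L1} and Taylor's formula give
\begin{multline}\label{inner}
f(u,n+\theta)+(-1)^qf(u,n+1-\theta)\\=n^{-w_1-q/2}\sum_\pm c_\pm(u)e(\pm2\sqrt{xun})+O(n^{-1-\mu/2}).
\end{multline}
Here $c_\pm(u)=2C_\pm u^{-s_1}$ if $q=0$, and $c_\pm(u)=\pm2\pi i\sqrt{xu}\,(2\theta-1)C_\pm u^{-s_1}$ if $q=1$. We have $\Rp w_1+q/2=(\mu+1)/2$, and $\sum_{n\le N}e(2\sqrt{xun})\ll N^{1/2}$ by the Kusmin--Landau inequality \cite[Theorem 2.1]{gk}. So for $\mu>0$ partial summation proves uniform convergence. A further partial summation shows that the sum is $G_m$.

Conversely, suppose that $\sum_ng_{m,n}$ converges at a non-degenerate point. The sequence
$$z_n:=\psi_0(n/N)\,n^{i\Ip w}e\big(-2\sqrt{x(m+\sigma)n}\big)$$
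has total variation $O_m(N^{1/2})$, and so $\sum_nz_ng_{m,n}=o(N^{1/2})$. Now insert \eqref{inner}. The terms whose phase does not cancel contribute $O_m(N^{-A})$, by Lemma \ref{L2}. The phase cancels for the plus sign and $u=m+\sigma$; this term occurs twice, with the same sign, if $\sigma=\frac12$. Thus the sum is $cN^{(1-\mu)/2}+O_m(N^{-\mu/2})$ with $c\ne0$. It follows that $\mu>0$.
\end{proof}

\subsection{The range in which $n$ is comparable to $m$}

\begin{lemma}\label{L5}
There are an integer $k_0$ and bounded functions $d^\pm_{k,j}(\sigma,\theta)$ such that, uniformly as $m\to\infty$,
\begin{equation}\label{mid}
G_m^{(2)}\sim\sum_{k=1}^{k_0}\sum_\pm\sum_{j\ge0}d^\pm_{k,j}\,m^{-s-w-j}e(\pm mx/k).
\end{equation}
If $\lambda>\frac12$, then $\sum_mG_m^{(2)}$ converges locally uniformly.
\end{lemma}

\begin{proof}
With $r=v/u$, we have $a_\pm(u,v)=u^{-s-w-1/2}r^{-w_1}h_\pm(u^2r)$. Expand $h_\pm$, and apply Lemma \ref{L3} to each of the functions $\chi_2(r)r^{-w_1-j/2}$. Then put $u=m+\sigma$ and $u=m+1-\sigma$, and expand the powers of $u$ in powers of $m$. This gives \eqref{mid}, with
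\begin{multline*}
d_{k,0}^\pm=C_\pm e(\mp\tfrac18)\sqrt{2x/k^3}\,(x/k^2)^{-w_1}\chi_2(x/k^2)\\
\times\big\{e(\pm k\theta)+(-1)^qe(\mp k\theta)\big\}\big\{e(\pm\sigma x/k)+(-1)^pe(\pm(1-\sigma)x/k)\big\}.
\end{multline*}
Let $\lambda>\frac12$, that is, $\Rp(s+w)>0$. The remainder after the terms with $j=0$ is absolutely summable over $m$. If $x/k\notin\Z$, then $\sum_mm^{-s-w}e(\pm mx/k)$ converges by partial summation.

If $x/k\in\Z$, then passing from the upper to the lower signs multiplies the product of the two braces by $(-1)^{p+q}$. By \eqref{C}, it multiplies $C_\pm e(\mp\frac18)$ by $-(-1)^{p+q}$. Hence $d_{k,0}^++d_{k,0}^-=0$, and these two terms cancel.
\end{proof}

\subsection{The range in which $n/m$ is small}
For real $\nu$, let $S_\nu$ be the class of smooth functions $B(u,v)$, defined for large $u$, that vanish unless $v\le2u/R$ and satisfy
$$\partial_u^i\partial_v^jB(u,v)\ll_{i,j}(v/u)^{\nu/2}v^{-\lambda}u^{-i}v^{-j}\qquad(i,j\ge0).$$
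On the support of such a function, $\sqrt{xv/u}\le\frac14$ and $v\le xu/16$.

\begin{lemma}\label{L6}
There are $B_\pm\in S_{\kappa+1}$, independent of $\theta$ and with bounds uniform in $\sigma$, such that
\begin{equation}\label{small}
G_m^{(1)}=\sum_\pm\starsum_vB_\pm(m,v)e(\pm2\sqrt{xmv}).
\end{equation}
If $\sigma$ is fixed, with $\sigma\ne\frac12$ when $p=1$, then for sufficiently small $v/u$,
\begin{equation}\label{lower}
|B_+(u,v)|\asymp(v/u)^{(\kappa+1)/2}v^{-\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le\tau\le1$, let
$$b_\tau^\pm(u,v):=\chi_1\Big(\frac v{u+\tau}\Big)a_\pm(u+\tau,v)\,e\big(\pm2\sqrt{xv}(\sqrt{u+\tau}-\sqrt u)\big).$$
Then \eqref{small} holds with $B_\pm=b^\pm_\sigma+(-1)^pb^\pm_{1-\sigma}$. The derivative $\partial_u^i\partial_v^j$ of the phase is $O(\sqrt{v/u}\,u^{-i}v^{-j})$. So $b_\tau^\pm\in S_{\kappa+1-p}$, by Lemma \ref{L1} and \eqref{s1}. Differentiation in $\tau$ gains a factor $O(u^{-1}+\sqrt{v/u})=O(\sqrt{v/u})$, so that $\partial_\tau b_\tau^\pm\in S_{\kappa+2-p}$. When $p=1$, we have $B_\pm=\int_{1-\sigma}^\sigma\partial_\tau b_\tau^\pm\,d\tau$. Thus $B_\pm\in S_{\kappa+1}$ for both values of $p$.

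For small $v/u$ the factor $\chi_1$ equals $1$, and
\begin{align*}
b_\tau^+&=C_+u^{-s_1}v^{-w_1}\{1+O(\sqrt{v/u})\},\\
\partial_\tau b_\tau^+&=2\pi i\sqrt{xv/u}\;C_+u^{-s_1}v^{-w_1}\{1+O(\sqrt{v/u})\}.
\end{align*}
These give \eqref{lower} for $p=0$ and $p=1$, respectively.
\end{proof}

\begin{lemma}\label{L7}
For $1\le N\le y$ and all weights $\psi$, the sum \eqref{Z} satisfies
\begin{equation}\label{Zb}
\sup_{\theta\in\mathbb R}|Z(\theta)|\ll\min\{N,(QN)^{1/2}\},\qquad\int_0^1|Z(\theta)|^2\,d\theta\ll N.
\end{equation}
\end{lemma}

\begin{proof}
The bound $N$ is trivial. The phase has second derivative of size $Q/N$, so the bound $(QN)^{1/2}$ follows from van der Corput's test \cite[Theorem 2.2]{gk}. The integral equals
$$\sum_{h\in\Z}\int\psi\Big(\frac{v+h}N\Big)\overline{\psi\Big(\frac vN\Big)}\,e\big(2\sqrt y(\sqrt{v+h}-\sqrt v)\big)\,dv.$$
The term $h=0$ is $O(N)$. For $h\ne0$, the $j$th derivative of the phase has size $|h|QN^{-j}$, and two integrations by parts give $O(N(hQ)^{-2})$. Since $Q\ge1$, the total is $O(N)$.
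\end{proof}

\subsection{Summation over $m$}

\begin{proof}[Proof of the convergence assertions in Theorems \ref{T2} and \ref{T3}]
Let $(s,w)\in\D$. By Lemmas \ref{L4} and \ref{L5}, only $\sum_mG_m^{(1)}$ needs attention.

Suppose that $(\kappa_0,\lambda_0)$ is admissible and that $\xi:=\min\{(\kappa-\kappa_0)/2,\lambda-\lambda_0\}>0$. If $H\in S_\kappa$, then $\psi_0(v/N)H(m,v)$ is $(N/m)^{\kappa/2}N^{-\lambda}$ times a weight evaluated at $v/N$. These weights have uniformly bounded derivatives. Taking $y=xm$ and summing over powers of two $N\le xm$, we obtain
\begin{equation}\label{save}
\starsum_vH(m,v)e(\pm2\sqrt{xmv})\ll\sum_N(N/m)^{(\kappa-\kappa_0)/2}N^{\lambda_0-\lambda}\ll m^{-\xi}\log m.
\end{equation}
The boundedly many non-empty blocks with $N<1$ are estimated trivially.

We now use the telescoping device behind the Kusmin--Landau inequality. Let
$$H_\pm(u,v):=\frac{B_\pm(u,v)}{1-e(\pm z)},\qquad z:=2\sqrt{xv}(\sqrt{u+1}-\sqrt u).$$
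On the support of $B_\pm$ we have $z\asymp\sqrt{v/u}$, $z\le\frac14$, and $\partial_u^i\partial_v^jz\ll zu^{-i}v^{-j}$. Hence $H_\pm\in S_\kappa$. The function $\widetilde H_\pm(u,v):=u\{H_\pm(u,v)-H_\pm(u-1,v)\}$ is then in $S_\kappa$ too. Let $E_m$ and $\widetilde E_m$ be the right side of \eqref{small} with $B_\pm$ replaced by $H_\pm$ and $\widetilde H_\pm$, respectively. For large $m$,
$$G_m^{(1)}=E_m-E_{m+1}+\frac{\widetilde E_{m+1}}{m+1}.$$
By \eqref{save}, both $E_m$ and $\widetilde E_m$ are $O(m^{-\xi}\log m)$. So $\sum_mG_m^{(1)}$ converges locally uniformly. This proves the first half of Theorem \ref{T3}.

By the first bound in \eqref{Zb}, $(\kappa_0,1-\kappa_0)$ is admissible for $0\le\kappa_0\le\frac12$. If $\kappa>0$, $\lambda>\frac12$, and $\kappa+\lambda>1$, then some such $\kappa_0$ lies strictly between $1-\lambda$ and $\kappa$. This proves Theorem \ref{T2}(iii).

Finally, $H_\pm$ and $\widetilde H_\pm$ do not depend on $\theta$. By the second bound in \eqref{Zb} and Minkowski's inequality, \eqref{save} therefore holds for them in the norm of $L^2(\Theta)$, with $(\kappa_0,\lambda_0)=(0,\frac12)$. This proves convergence in mean square throughout $\D$.
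\end{proof}

\begin{remark}
For integral $x$, the cancellation in Lemma \ref{L5} depends on the signs in $g_{m,n}$. Take $J_1$ with four plus signs, $\alpha=\beta=0$, $x=1$, and $s=w=\frac12$. The two terms with $k=1$, $j=0$ in \eqref{mid} then add up to a non-zero constant times $m^{-1}\cos(2\pi\sigma)\cos(2\pi\theta)$, while everything else is summable as before. Thus the auxiliary Theorem 3.2 of \cite{bfkz}, which allows arbitrary signs, needs a restriction when $x\in\Z$. We make no use of that theorem.
\end{remark}

\section{Necessary conditions for convergence}\label{sec4}
The next lemma recovers a single exponential sum from a suitable average of the terms $G_m$.

\begin{lemma}\label{L8}
Fix $\sigma$, with $\sigma\ne\frac12$ if $p=1$. Let $\Theta\subset[\theta_0,1-\theta_0]$ be compact, where $\theta_0>0$, and let $\|\cdot\|$ be the supremum norm or the $L^2$ norm on $\Theta$. Suppose that $\sum_mG_m$ converges in this norm. Then there are $\delta>0$ and a function $\varepsilon(y)$, tending to $0$ as $y\to\infty$, such that
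\begin{equation}\label{conv}
\Big\|\starsum_v\psi(v/N)e(2\sqrt{yv})\Big\|\ll\varepsilon(y)Q^\kappa N^\lambda+Q^{-1}
\end{equation}
for large $y$, $\theta_0\le N\le\delta y$, and all weights $\psi$. Here $Q=\sqrt{y/N}$.
\end{lemma}

\begin{proof}
Put
$$M:=\lfloor y/x\rfloor,\qquad t:=\sqrt{xN/M}\asymp Q^{-1},\qquad\mathcal B:=t^{\kappa+1}N^{-\lambda}.$$
Note that $tM\gg M^{1/2}$. Choose $\delta$ so small that $t\le\frac18$, that \eqref{lower} applies for $u=M$ and $N/2\le v\le2N$, and that $4t\le\dist(x/k,\Z)$ whenever $k\le k_0$ and $x/k\notin\Z$. Define a function $\Phi$, supported in $[t/\sqrt2,t\sqrt2]$, by
$$\Phi\big(\sqrt{xv/M}\big):=\frac{\psi(v/N)\,e(2\sqrt{yv}-2\sqrt{xMv})}{B_+(M,v)}.$$
Since $\sqrt y-\sqrt{xM}\ll y^{-1/2}$, Lemma \ref{L6} gives $\Phi^{(j)}\ll\mathcal B^{-1}t^{-j}$. The Fourier coefficients $c_h:=\int\Phi(\tau)e(-h\tau)\,d\tau$ do not depend on $\theta$, and
\begin{equation}\label{ch}
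c_h\ll\mathcal B^{-1}t(1+t|h|)^{-A},\qquad c_h-c_{h-1}\ll\mathcal B^{-1}t^2(1+t|h|)^{-A}.
\end{equation}
Let $\omega(r):=\chi(4|r|)$, and consider
$$\Lambda:=\sum_h\omega(h/M)c_hG_{M+h}=\int\Phi(\tau)\sum_h\omega(h/M)G_{M+h}\,e(-h\tau)\,d\tau.$$
By \eqref{ch}, the sequence $\omega(h/M)c_h$ has total variation $O(t/\mathcal B)=O(Q^\kappa N^\lambda)$. Partial summation yields
\begin{equation}\label{Lam}
\|\Lambda\|\ll\varepsilon(y)Q^\kappa N^\lambda,\qquad\varepsilon(y):=\sup_{M'\ge M/2}\Big\|\sum_{m\ge M'}G_m\Big\|.
\end{equation}

We next evaluate $\Lambda$ by means of \eqref{split}, \eqref{mid}, and \eqref{small}. Since $\mathcal B^{-1}$ is bounded by a fixed power of $M$, errors $O(M^{-A})$ in the sum under the integral are harmless. For $\tau$ in the support of $\Phi$ and all $k\le k_0$, we have $\dist(\pm x/k-\tau,\Z)\ge t/2$. By \eqref{mid} and Lemma \ref{L2}, with $L=M$ and $\rho=t$, the contribution of $G^{(2)}_{M+h}$ is $O(M^{-A})$.

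A term of \eqref{small} gives a phase whose derivative in $h$ is $\pm\sqrt{xv/(M+h)}-\tau$, of modulus at most $\frac12$. If the sign is minus, or if $v\notin[N/16,16N]$, the modulus is $\gg t+\sqrt{xv/M}$. By Lemma \ref{L2}, with this last quantity as $\rho$, these terms also contribute $O(M^{-A})$.

For the plus sign, $v\asymp N$, and $|h|\le M/2$, Taylor's formula gives
\begin{multline*}
B_+(M+h,v)e\big(2\sqrt{x(M+h)v}\big)\\
=B_+(M,v)e\big(2\sqrt{xMv}+h\sqrt{xv/M}\big)+O\Big(\mathcal B\,\frac{|h|+th^2}M\Big).
\end{multline*}
Multiply by $\omega(h/M)c_h$ and sum over $h$. By \eqref{ch}, the error term and the removal of $\omega$ cost $O(1/(tM))$. Since $\sum_hc_he(h\tau)=\Phi(\tau)$ for $|\tau|\le\frac12$, the main term is $\psi(v/N)e(2\sqrt{yv})$. There are $O(N)$ such values of $v$, and $N/(tM)\asymp Q^{-1}$. Hence
$$\Lambda=\starsum_v\psi(v/N)e(2\sqrt{yv})+O(Q^{-1})$$
uniformly on $\Theta$. Comparison with \eqref{Lam} completes the proof.
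\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T2}]
Suppose that \eqref{G} converges at a non-degenerate point $(\sigma,\theta)$. By Lemma \ref{L4}, $\mu>0$ and the inner sums are the $G_m$. We apply Lemma \ref{L8} twice, with $\Theta=\{\theta\}$.

First take $N=\theta$, and take $\psi$ with $\psi(1)=1$ and with support so close to $1$ that only $v=\theta$ occurs. If $\theta=\frac12$, this value occurs twice, but then $q=0$. The left side of \eqref{conv} is at least $1$. If $\kappa\le0$, the right side tends to $0$ as $y\to\infty$. Hence $\kappa>0$.

Next fix an integer $k\ge\delta^{-1/2}$ with $e(k\theta)+(-1)^qe(-k\theta)\ne0$. Such a $k$ exists: $\cos(2\pi k\theta)$ and $\cos(4\pi k\theta)$ never both vanish, while $\sin(2\pi k\theta)$ and $\sin(2\pi(k+1)\theta)$ both vanish only for $\theta=\frac12$. Take $N=y/k^2$. Take $\psi$ with $\psi(1)=1$ and with support containing no point $k^2/l^2$ for a positive integer $l\ne k$. Lemma \ref{L3}, with $u=y/x$ and $\omega(r)=\psi(k^2r/x)$, shows that the sum in \eqref{conv} has modulus
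$$\sqrt{2y/k^3}\,\big|e(k\theta)+(-1)^qe(-k\theta)\big|+O(1).$$
The right side of \eqref{conv} is $o(y^\lambda)+O(1)$. Hence $\lambda>\frac12$, and (i) is proved.

If \eqref{G} converges in mean square, then again $\mu>0$. Use the $L^2$ norm on $\Theta=[\frac15,\frac14]$. In the first application take $N=\frac14$ and $\psi=1$ on $[\frac45,1]$, so that the sum has modulus $1$ on $\Theta$. In the second, any $k\ge\delta^{-1/2}$ serves. Thus $(s,w)\in\D$, which proves (ii).
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T3}]
Suppose that $(s,w)\in\D$ and that \eqref{G} converges locally uniformly. Given $\Theta$, choose a compact neighborhood $\Theta'\subset(0,1)$ of it, and apply Lemma \ref{L8} on $\Theta'$ with $\sigma=\frac14$. If $Q$ is bounded, then $Z\ll N^{1/2}\le Q^\kappa N^\lambda$ by \eqref{Zb}. We may therefore assume that $y$ is large and $N\le\delta y$. Then
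$$Z^*(\theta):=Z(\theta)+(-1)^qZ(-\theta)\ll Q^\kappa N^\lambda\qquad(\theta\in\Theta').$$
It remains to separate $Z$ from $Z^*$.

The function $Z$ has period $1$ and Fourier coefficients $\int\psi(v/N)e(2\sqrt{yv}-kv)\,dv$. For $k\notin[Q/2,2Q]$, two integrations by parts bound these by $O(N^{-1}(Q+|k|)^{-2})$, and the sum of these bounds is $O(1)$. Fix $\omega\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,2]$, and let
$$\Pi(\tau):=\sum_k\omega(k/Q)e(k\tau)\ll Q\,(1+Q\dist(\tau,\Z))^{-2}.$$
Comparing Fourier coefficients, we find that
$$Z(\theta)=\int_0^1\Pi(\theta-\tau)Z^*(\tau)\,d\tau+O(1).$$
For $\theta\in\Theta$, the set $\Theta'$ contributes $O(Q^\kappa N^\lambda)$ to the integral. By \eqref{Zb}, its complement contributes $O(Q^{-1}(QN)^{1/2})=O(N^{1/2})$. Hence $(\kappa,\lambda)$ is admissible.
\end{proof}

\section{Balanced and unbalanced identities}
The case $\alpha=\beta=0$ of \eqref{id} is contained in \cite{bfkz}. For completeness we prove it by comparing Fourier coefficients in $\theta$, a method that goes back to \cite{bz}. The integrals that are needed are known; compare \cite{bz,bkzII}. Write $\trig=\sin$ if $\J=J_1$, and $\trig=\cos$ if $\J=I_1$.

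\begin{lemma}\label{L9}
For $b,c>0$,
$$\int_0^\infty\J(ct)\trig(bt^2)\,dt=\frac1c\sin\frac{c^2}{4b},\qquad\int_0^\infty I_1(t)\,dt=0.$$
\end{lemma}

\begin{proof}
Let $\zeta=e^{\pi i/4}$. Rotating the path of integration gives
$$\int_0^\infty\J(ct)e^{ibt^2}\,dt=\int_0^\infty\zeta\J(c\zeta r)e^{-br^2}\,dr.$$
For $\J=J_1$, termwise integration of the power series gives the value $(1-e^{-ic^2/(4b)})/c$, and we take imaginary parts.

The function $I_1$ is the derivative of
$$U(z):=Y_0(z)+\frac2\pi K_0(z)=-\frac4\pi\sum_{j\text{ odd}}\frac{(z/2)^{2j}}{j!^2}\Big(\log\frac z2-\frac{\Gamma'}\Gamma(j+1)\Big);$$
see \cite[Chapter III]{watson} for the series. Since $U(0+)=U(\infty)=0$, the second formula follows. The series also shows that $\Rp U(\zeta r)=-\Ip J_0(\zeta r)$ for $r>0$. Differentiating, we get $\Rp\{\zeta I_1(\zeta r)\}=\Ip\{\zeta J_1(\zeta r)\}$. This reduces the first formula for $I_1$ to that for $J_1$.
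\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Here $\kappa=\frac12+\alpha-\beta+p$, $\mu=\frac12+\beta-\alpha+q$, and $\lambda=\frac32$. By Theorem \ref{T2}, the series converges locally uniformly if $-p\le\alpha-\beta\le q$, and otherwise it diverges at every non-degenerate point.

Let $\alpha=\beta=0$ and $\varphi\in C_c^\infty(0,1)$. Extend $\varphi$ with period $1$. Then
$$\Psi(v):=\varphi(v)+\eta\varphi(-v)=b_0+\sum_{k\ge1}b_k\trig(2\pi kv),$$
where $b_0=0$ if $\J=J_1$, and the coefficients $b_k=4\int_0^1\varphi(\theta)\trig(2\pi k\theta)\,d\theta$, $k\ge1$, decrease rapidly. For fixed $u$, the function $F(u,v)$ is integrable near $v=0$, and $\partial_vF\ll v^{-5/4}$ for $v\ge1$. So the integrals $\int_0^NF(u,v)\trig(2\pi kv)\,dv$ are bounded uniformly in $N$ and $k\ge1$. By \eqref{inner}, dominated convergence, and Lemma \ref{L9},
$$\int_0^1\varphi(\theta)\starsum_vF(u,v)\,d\theta=\lim_{N\to\infty}\int_0^NF(u,v)\Psi(v)\,dv=\sum_{k\ge1}b_k\frac{\sin(2\pi xu/k)}{2\pi u\sqrt x}.$$
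Summing over $u=m+\sigma$ and $u=m+1-\sigma$, for $0\le m<M$, gives
\begin{equation}\label{test}
\frac{\sqrt x}4\int_0^1\varphi(\theta)\sum_{m<M}G_m\,d\theta=\frac18\sum_{k\ge1}b_kD_M(x/k),
\end{equation}
where
$$D_M(\tau):=\sum_{m=-M}^{M-1}\frac{\sin(2\pi(m+\sigma)\tau)}{\pi(m+\sigma)}=\int_{-\tau}^\tau e(\sigma z)\sum_{m=-M}^{M-1}e(mz)\,dz.$$
By the classical properties of Dirichlet's kernel, $D_M(\tau)$ is bounded uniformly in $M$ and $0<\tau\le x$, and
$$\lim_{M\to\infty}D_M(\tau)=1+2\sideset{}{'}\sum_{1\le l\le\tau}\cos(2\pi l\sigma).$$
Moreover, the series $\sum_{k\ge1}\sin(2\pi k\theta)$ and $\sum_{k\ge1}\cos(2\pi k\theta)$ are Abel summable, uniformly on the support of $\varphi$, to $\frac12\cot(\pi\theta)$ and $-\frac12$. Thus the right side of \eqref{test} tends to $\int_0^1\varphi W\,d\theta$. Since $\varphi$ is arbitrary and both sides of \eqref{id} are continuous, \eqref{id} holds for $\alpha=\beta=0$.

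We claim that the limits in \eqref{smooth} exist locally uniformly for all $\alpha,\beta$. By Lemmas \ref{L4} and \ref{L5}, it suffices to consider $G_m^{(1)}$. For $M\le M'\le2M$, apply Lemma \ref{L2} to each of the $O(M)$ values of $v$ in \eqref{small}, with $L=M$ and $\rho=\sqrt{v/M}$. This gives
$$\sum_m\{\chi(m/M')-\chi(m/M)\}G_m^{(1)}\ll M^{-A},$$
and the claim follows.

The finite sums in \eqref{smooth} are the derivatives $\partial_\sigma^\alpha\partial_\theta^\beta$ of the corresponding sums for $\alpha=\beta=0$. Hence \eqref{smooth} equals $4x^{-1/2}\partial_\sigma^\alpha\partial_\theta^\beta W$ as a distribution on $(0,1)^2$. Both are continuous, so they are equal at every point. When the series converges in the ordinary sense, its sum equals \eqref{smooth}, by partial summation.
\end{proof}

\section{Application: the circle and divisor problems}

\begin{proof}[Proof of Theorem \ref{T4}]
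If $(\epsilon,\frac12+\epsilon)$ is admissible for every $\epsilon>0$, then Theorem \ref{T3} gives locally uniform convergence throughout $\D$. Conversely, choose $(s,w)$ with $\kappa=\epsilon$ and $\lambda=\frac12+\epsilon$. By \eqref{rel}, $\mu=\epsilon+p+q-1>0$, so $(s,w)\in\D$. By Theorem \ref{T3}, locally uniform convergence there makes $(\epsilon,\frac12+\epsilon)$ admissible.

The deduction of \eqref{conj} follows classical lines. If $c(l)$ is a fixed function of period $4$, then
\begin{equation}\label{per}
\sum_{l\ge1}c(l)\psi(l/L)e(\sqrt{yl})\ll L^{1/2}y^\epsilon\qquad(1\le L\le y).
\end{equation}
Indeed, write $l=4^j(4n+r)$ with $r\in\{1,2,3\}$. For given $j$ and $r$, the sum over $n$ is a bounded multiple of \eqref{Z}, with $\theta=r/4$, $N=L/4^{j+1}$, and $4^jy$ in place of $y$. We use admissibility if $N\ge1$ and the trivial bound otherwise.

The truncated Vorono\"{\i} formulas \cite[Chapters 3 and 13]{ivic} state that, for $1\le Y\le X$,
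\begin{align*}
\Delta(X)&=\frac{X^{1/4}}{\pi\sqrt2}\sum_{n\le Y}\frac{d(n)}{n^{3/4}}\cos\Big(4\pi\sqrt{nX}-\frac\pi4\Big)+O(X^{1/2+\epsilon}Y^{-1/2}),\\
P(X)&=-\frac{X^{1/4}}\pi\sum_{n\le Y}\frac{r_2(n)}{n^{3/4}}\cos\Big(2\pi\sqrt{nX}+\frac\pi4\Big)+O(X^{1/2+\epsilon}Y^{-1/2}).
\end{align*}
Average over $Y$ with density $-X^{-1/2}\chi'(Y/\sqrt X)$. The sharp cutoff becomes $\chi(n/\sqrt X)$, and the errors become $O(X^{1/4+\epsilon})$.

Both $d(n)$ and $r_2(n)$ have the form $\sum_{ll'=n}c(l)c'(l')$, where $c$ and $c'$ have period $4$. Decompose smoothly into $O(\log^2X)$ blocks $l\asymp L$, $l'\asymp L'$, and suppose by symmetry that $L'\le L$. Apply \eqref{per} to the sum over $l$, with $y=4Xl'$ or $y=Xl'$. Each block is
$$\ll(LL')^{-3/4}L'L^{1/2}X^\epsilon\le X^\epsilon.$$
This proves \eqref{conj}.
\end{proof}

\end{document}
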